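\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bDelta}{\bm{\Delta}}
\newcommand{\bLambda}{\bm{\Lambda}}
\newcommand{\bGamma}{\bm{\Gamma}}
\newcommand{\bSigma}{\bm{\Sigma}}
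\newcommand{\beps}{\bm{\epsilon}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\vc}{\mathrm{vec}}
\newcommand{\Resh}{\mathrm{Reshape}}
\newcommand{\pb}{\bar{p}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{\textit{Proof of #1.}}}
\allowdisplaybreaks

\title{A Short Proof of Residual Normality for Testing\\ Kronecker Product Structure in Tensor Factor Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cen and Lam test for a Kronecker product structure in the loadings of a factor model by comparing the residuals of two fits. Their main theorem says that, along a fibre of the data, the two sums of squared residuals share one normal limit. We give a short, self-contained proof under their rate assumptions, allowing weak factors, serially dependent noise and only four moments. The core factors are never estimated. The fitted projection is applied directly to the loadings and to the noise, and one lemma about a single mode covers both fits under either hypothesis. We spell out two conditions that the original proof uses tacitly, and show that the theorem fails if either is dropped. We also deduce that the exceedance frequency used by the test converges to its nominal level.
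\end{abstract}

\section{Introduction}\label{sec: intro}

Factor models based on the Tucker decomposition are a common way to reduce the dimension of matrix and tensor time series \citep{Wang2019,Chen2022}. They restrict the loadings. For instance, the matrix factor model $\Y_t=\A_1\F_t\A_2'+\E_t$ is the vector factor model
\[
\vc(\Y_t)=\A_V\vc(\F_t)+\vc(\E_t)
\]
with the constraint $\A_V=\A_2\otimes\A_1$. \cite{CL2025} test this constraint, and its analogues for higher order tensors, by fitting the model with and without it. The test is justified by their Theorem~2, which gives the asymptotic normality of the aggregated squared residuals from the two fits. All numbering and all comparisons below refer to the arXiv version of that paper.

The original proof goes through seven lemmas, the first of which is drawn from \cite{CL2024}. It estimates each loading matrix up to a rotation, then the core factor, and then each entry of the common component, expanding the covariances coordinate by coordinate. The row-wise rates for the loadings and the analysis of the unconstrained fit are left to analogous arguments.

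Our proof uses several familiar devices. The expansion of the eigenvector equation, and the splitting of a Gram matrix of the noise into mean and fluctuation, come from \cite{BaiNg2002} and \cite{Bai2003}, and the first is also the starting point of \cite{CL2025}. The closest work in spirit is \cite{BaiNg2020,BaiNg2023}, who shorten the theory of vector factor models by using matrix norms, under high-level conditions on the noise. Bounding a subspace error by the action of the perturbation on the true subspace goes back to \cite{DK1970}. The separate treatment of the diagonal bias is familiar from heteroskedastic principal components \citep{Zhang2022}. Row-wise bounds with weak factors are obtained by \cite{Fan2024} for vector data with sub-Gaussian, serially independent noise. We invoke no result from these papers.

The simplification has three sources. Firstly, the theorem only needs the error of the fit on one fibre to be $o_P(1)$ in Euclidean norm. That error is the loading lost by the fitted projection plus the noise retained by it, and each can be bounded without estimating a factor. Secondly, the two fits are the same estimator applied to two shapes of the data, so one argument serves for both. Thirdly, every moment calculation follows from the variance formulas for a linear and a quadratic form in independent variables. What remains is two lemmas, proved in full.

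Section~\ref{sec: notation} fixes the notations, and Section~\ref{sec: model} describes the models and the test. Section~\ref{sec: results} states the assumptions and the theorems, and relates them to the original statements. The proofs are in the Appendix.

\section{Notations and Tensor Reshape}\label{sec: notation}

\subsection{Notations}

Let $[m]=\{1,\dots,m\}$. We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm and $\|\cdot\|_1$ for the largest absolute column sum. The $i$-th largest eigenvalue is $\lambda_i(\cdot)$, and $\X_J$ consists of the rows of $\X$ indexed by $J$. The relation $a\lesssim b$ means $a=O(b)$, and $\circ$ is the entrywise product.

Kronecker products run in descending order of the index, an empty product equals $1$, and $\A_{-k}=\otimes_{l\ne k}\A_l$. The mode-$k$ unfolding of a tensor $\cX$ is $\X_{(k)}$, and $\times_k$ is the mode-$k$ product \citep{KB2009}. If $\cX=\cF\times_1\A_1\cdots\times_L\A_L$, then
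\begin{equation}\label{eq: vec}
\vc(\cX)=(\otimes_k\A_k)\vc(\cF),\qquad \X_{(k)}=\A_k\F_{(k)}\A_{-k}'.
\end{equation}
The spectral and Frobenius norms are multiplicative over Kronecker products. Exchanging one factor at a time therefore gives, in either norm,
\begin{equation}\label{eq: tele}
\|\otimes_k\X_k-\otimes_k\W_k\|\le\sum_k\|\X_k-\W_k\|\prod_{l>k}\|\X_l\|\prod_{l<k}\|\W_l\|.
\end{equation}

\subsection{Tensor reshape}

Fix $1\le v<K$, and put $d=d_1\cdots d_K$ and $d_V=d_v\cdots d_K$. For $\cX\in\mathbb{R}^{d_1\times\dots\times d_K}$, let $\Resh(\cX)$ be the $d_1\times\dots\times d_{v-1}\times d_V$ tensor with the same vectorisation. By \eqref{eq: vec}, a tensor has a Tucker form with loadings $\A_1,\dots,\A_K$ exactly when its reshape has one with loadings $\A_1,\dots,\A_{v-1}$ and $\A_K\otimes\dots\otimes\A_v$. The two cores have the same entries. Nothing else about reshaping is needed.

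\section{Factor Models and the Test}\label{sec: model}

\subsection{The two models}

The data are $\cY_1,\dots,\cY_T\in\mathbb{R}^{d_1\times\dots\times d_K}$. Under both hypotheses they follow the \emph{reshaped model}
\[
\Resh(\cY_t)=\cF_{\mathrm{reshape},t}\times_1\A_1\cdots\times_{v-1}\A_{v-1}\times_v\A_V+\Resh(\cE_t),
\]
with known numbers of factors $r_1,\dots,r_{v-1},r_V$. The hypothesis $H_0$ is that $\A_V=\A_K\otimes\dots\otimes\A_v$ with $\A_i\in\mathbb{R}^{d_i\times r_i}$, and $H_1$ is its negation. Under $H_0$ the data thus also follow the \emph{null model} $\cY_t=\cF_t\times_1\A_1\cdots\times_K\A_K+\cE_t$.

After relabelling, each of the two models has the form
\begin{equation}\label{eq: generic}
\cY_t=\cC_t+\cE_t,\qquad \cC_t=\cF_t\times_1\A_1\cdots\times_L\A_L,\qquad \A_k\in\mathbb{R}^{p_k\times r_k},\qquad p_1\cdots p_L=d,
\end{equation}
with $L=v$ or $L=K$. The case $L=1$ is allowed.

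\subsection{The test statistic}

To fit \eqref{eq: generic}, let $\U_k$ hold orthonormal eigenvectors for the $r_k$ largest eigenvalues of the matrix $T^{-1}\sum_t\Y_{t,(k)}\Y_{t,(k)}'$, and set
\begin{equation}\label{eq: fit}
\vc(\check\cC_t)=(\otimes_k\U_k\U_k')\vc(\cY_t).
\end{equation}
Let $\widetilde\cE_t$ be the residual of this fit to the reshaped data, returned to the original shape. Let $\cR$ list the factorisations $r_V=\pi_v\cdots\pi_K$ into positive integers $\pi_i\le d_i$. For the $m$-th of them, let $\widehat\cE_{m,t}$ be the residual of the fit to the original data with ranks $r_1,\dots,r_{v-1},\pi_v,\dots,\pi_K$.

Let $k^*$ be a mode of smallest dimension and write $n=d_{k^*}$. For the $j$-th mode-$k^*$ fibre, $j\in[d/n]$, define
\[
x_{j,t}=\frac1n\sum_{i=1}^n\widetilde E_{t,(k^*),ij}^2,\qquad
y_{m,j,t}=\frac1n\sum_{i=1}^n\widehat E_{m,t,(k^*),ij}^2 .
\]
Given $\alpha\in(0,1)$, let $\widehat q_{x,j}(\alpha)$ be the $\lceil(1-\alpha)T\rceil$-th smallest of $x_{j,1},\dots,x_{j,T}$. The test is built from the exceedance frequencies
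\[
\widehat\alpha_{m,j}=\frac1T\sum_{t=1}^T\mathbf{1}\{y_{m,j,t}\ge\widehat q_{x,j}(\alpha)\}.
\]

\section{Assumptions and Theoretical Results}\label{sec: results}

\subsection{Assumptions}

Limits are taken as $T,d_1,\dots,d_K\to\infty$, and the indices $t$ and $j$ may vary with the dimensions. The order $K$, all ranks, the filter coefficients and the law of the innovations of $\beps_t$ below stay fixed. The assumptions are written for \eqref{eq: generic}. They are imposed on both models under $H_0$, and on the reshaped model alone under $H_1$.

\begin{itemize}
\item[(L)] \emph{Each $\A_k$ is deterministic, and $\Z_k^{-1/2}\A_k'\A_k\Z_k^{-1/2}$ has a positive definite limit. Here $\Z_k$ is diagonal with entries of orders $p_k^{\delta_{k,h}}$, where $1/2<\delta_{k,r_k}\le\delta_{k,h}\le\delta_{k,1}\le1$ for $h\in[r_k]$.}

\item[(F1)] \emph{$\cF_t=\sum_{q\ge0}a_{f,q}\cX_{f,t-q}$, where $\sum_qa_{f,q}^2=1$ and $\sum_q|a_{f,q}|<\infty$. The innovation entries are i.i.d.\ with mean $0$, variance $1$ and bounded fourth moment.}

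\item[(E1)] \emph{In its original shape, $\cE_t=\cG_t+\bSigma_\epsilon\circ\beps_t$ with $\cG_t=\cF_{e,t}\times_1\A_{e,1}\cdots\times_K\A_{e,K}$. The tensor $\cF_{e,t}$ has fixed size, $\|\A_{e,k}\|_1=O(1)$, and the entries of $\bSigma_\epsilon$ are uniformly bounded.}

\item[(E2)] \emph{$\cF_{e,t}=\sum_{q\ge0}a_{e,q}\cX_{e,t-q}$ and $\beps_t=\sum_{q\ge0}a_{\epsilon,q}\cX_{\epsilon,t-q}$, with coefficients as in (F1). All entries of $\{\cX_{f,t}\}$, $\{\cX_{e,t}\}$ and $\{\cX_{\epsilon,t}\}$ are independent, with mean $0$, variance $1$ and uniformly bounded fourth moments. Those of $\{\cX_{\epsilon,t}\}$ are identically distributed.}
\end{itemize}
For the rate assumptions, put
\[
s_k=p_k^{\delta_{k,1}},\quad w_k=p_k^{\delta_{k,r_k}},\quad \pb_k=\frac d{p_k},\quad g_s=\prod_ks_k,\quad g_w=\prod_kw_k,\quad \omega_k=\frac{g_sw_k}{s_k}.
\]
\begin{itemize}
\item[(R1)] \emph{For each $k$, $\ (p_kd/T+\pb_kd)/\omega_k^2=o(1)$.}
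\item[(R2)] \emph{For each $k$, $\ (g_s/g_w)(s_kd/T+\pb_kd/w_k)/\omega_k^2=o(1/n)$. Moreover, $d/g_w^2=o(1/n)$.}
\end{itemize}

These are the assumptions of \cite{CL2025}, with (L) standing for their (L1) and (L2). Indeed, the mode-$k$ quantities in their (R1) are $p_kd/(T\omega_k^2)$ and $(\pb_kd/\omega_k^2)^{1/2}$. The one in their (R2) is
\[
\frac{s_k^2}{w_k^2}\Big(\frac{s_k}{Td}+\frac1{p_kw_k}\Big)\frac{d^2}{g_sg_w},
\]
which equals ours. For the reshaped model they write $\gamma_s,\gamma_w$ in place of $g_s,g_w$. The two versions have the same orders under $H_0$, and only the reshaped version is defined under $H_1$.

Two further conditions concern the fibre $j$ under study. In either model, its positions form a product set $J=J_1\times\dots\times J_L$ with $J_k\subseteq[p_k]$ and $|J|=n$. Let $\sigma_1,\dots,\sigma_n$ and $\epsilon_{t,1},\dots,\epsilon_{t,n}$ be the entries of $\bSigma_\epsilon$ and $\beps_t$ on the fibre, and define
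\[
\mu_j=\sum_{i=1}^n\sigma_i^2,\qquad \tau_j^2=\sum_{i=1}^n\Var(\epsilon_{t,i}^2)\sigma_i^4 .
\]
\begin{itemize}
\item[(N1)] \emph{$\|(\A_k)_{J_k}\|_F^2\lesssim|J_k|$ for each $k$, as holds when the loadings have bounded entries.}
\item[(N2)] \emph{$\tau_j^2\gtrsim n$.}
\end{itemize}

\begin{remark}\label{rem: tacit}
\cite{CL2025} do not list (N1) and (N2), but their proof uses both. It takes the rows of the loadings to be bounded in Lemmas~5 and~6, and it takes $\tau_j/n$ to have exact order $n^{-1/2}$ in the proof of Theorem~2. Neither condition can be dropped. For (N1), see Example~\ref{ex: rows}. For (N2), take Gaussian noise with $\sigma_1=1$ and all other $\sigma_i=0$. The standardised sum of squares is then at least $-1/\sqrt2$, so it has no normal limit.

Condition (N1) concerns only exceptional fibres. The average of $\|(\A_k)_{J_k}\|_F^2/|J_k|$ over $j$ is $\|\A_k\|_F^2/p_k\lesssim1$. Hence (L) already gives (N1) outside an arbitrarily small fraction of the fibres.
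\end{remark}

\subsection{Main results}

The first result is Theorem~2 of \cite{CL2025}. Under $H_0$, let $m_0$ be the index of $(r_v,\dots,r_K)$ in $\cR$.

\begin{theorem}\label{thm: main}
Let (L), (F1), (E1), (E2), (R1), (R2), (N1) and (N2) hold, and put
\[
Z_{j,t}=\tau_j^{-1}\sum_{i=1}^n\sigma_i^2(\epsilon_{t,i}^2-1).
\]
For each $t\in[T]$, these variables are independent across fibres, and $Z_{j,t}\xrightarrow{\mathcal D}\mathcal N(0,1)$. Under $H_0$,
\[
\frac{nx_{j,t}-\mu_j}{\tau_j}-Z_{j,t}\xrightarrow{p}0,\qquad
\frac{ny_{m_0,j,t}-\mu_j}{\tau_j}-Z_{j,t}\xrightarrow{p}0 .
\]
The statement for $x_{j,t}$ also holds under $H_1$.
\end{theorem}

\begin{theorem}\label{thm: size}
Under $H_0$ and the assumptions of Theorem~\ref{thm: main}, $\widehat\alpha_{m_0,j}\xrightarrow{p}\alpha$. In particular, $\min_m\widehat\alpha_{m,j}\le\alpha+o_P(1)$.
\end{theorem}

Theorem~\ref{thm: size} gives the limiting inequality in Theorem~3 of \cite{CL2025}. They also phrase their result as $\min_m\widehat\alpha_{m,j}\le\alpha$ with probability tending to one, with no remainder. We do not claim that version, and Example~\ref{ex: slack} shows that it is false.

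In both examples, $K=3$, $v=2$, $k^*=1$ and all ranks are one. The factors $f_t$ are independent random signs, $\cG_t=0$, and the entries of $\{\beps_t\}$ are i.i.d.\ $\mathcal N(0,1)$. Then $H_0$ holds, $|\cR|=1$, and the loadings below satisfy (L), (R1) and (R2) with all exponents equal to one. Neither example is used in the proofs.

\begin{example}\label{ex: rows}
Let $\A_k=\sqrt{d_k}\,\mathbf e_1$, with $\mathbf e_1$ the first coordinate vector, and let $d_2=d_3>n$. Let $\bSigma_\epsilon$ equal $1$ on the fibre $(\cdot,1,1)$ and $0$ elsewhere. On this fibre, (N1) is the only assumption that fails. Both fits are the best rank-one approximation of the $n\times T$ matrix $\sqrt d\,\mathbf e_1\mathbf f'+\W$, where $\mathbf f=(f_1,\dots,f_T)'$ and $\W$ is standard Gaussian. If $d_2\to\infty$ with $n$ and $T$ fixed, first-order perturbation shows that the residual tends to $(\I-\mathbf e_1\mathbf e_1')\W(\I-\mathbf f\mathbf f'/T)$. Each column of this matrix has squared norm distributed as $(1-1/T)\chi^2_{n-1}$. Now let $T\to\infty$ with $T=o(\sqrt n)$, and let $d_2$ grow fast enough. Both standardised statistics equal $-\sqrt{n/2}/T+O_P(1)$, which tends to $-\infty$.
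\end{example}

\begin{example}\label{ex: slack}
Let $d_1=d_2=d_3=n$ be even, and let each $\A_k$ be the indicator vector of $[n/2]$. Let $\bSigma_\epsilon$ equal $1/2$ where all three indices exceed $n/2$, and $0$ elsewhere. All assumptions hold for a fibre that meets the noise. Every matrix diagonalised in the two fits is block diagonal. Its signal block has eigenvalue $(n/2)^3$, and its noise block has trace $(n/2)^3\{1/4+o_P(1)\}$. With probability tending to one, both fits therefore recover $\cC_t$ exactly. Then $y_{1,j,t}=x_{j,t}$ for all $t$, and $\widehat\alpha_{1,j}\ge(\lfloor\alpha T\rfloor+1)/T>\alpha$.
\end{example}

\appendix
\section{Appendix: Proof of theorems and lemmas}

\textbf{Outline.} We work with \eqref{eq: generic} throughout. Lemma~\ref{lem: moments} collects the moment bounds, and Lemma~\ref{lem: mode} describes the fitted projection in one mode. Multiplying over the modes shows that the error of the fit vanishes on a fibre. Theorem~\ref{thm: main} then follows from the Lindeberg central limit theorem.

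\subsection{Lemmas and proofs}

Fix a mode $k$ and drop its index from $\A_k,\U_k,p_k,\pb_k,r_k,s_k,w_k,\omega_k$. Place the $T$ unfoldings side by side:
\[
\Y=T^{-1/2}(\Y_{1,(k)},\dots,\Y_{T,(k)})=\A\B'+\E,\qquad
\B'=T^{-1/2}(\F_{1,(k)}\A_{-k}',\dots,\F_{T,(k)}\A_{-k}').
\]
Thus $\E$ is $p\times T\pb$ and independent of $\B$, and $\U$ holds the $r$ leading eigenvectors of $\Y\Y'$. Let $\bP$ be the orthogonal projection onto the column space of $\A$, and let $b=\|\A_{-k}\|_F^2$. We use freely the following consequences of (L) and the definitions:
\begin{gather*}
\lambda_r(\A'\A)\gtrsim w,\qquad \|\A\|_F^2\asymp s,\qquad b\asymp g_s/s\le\pb,\\
w\le s\le p,\qquad s/w\le g_s/g_w,\qquad g_w\le\omega\le g_s\le s\pb\le d .
\end{gather*}

\begin{lemma}\label{lem: moments}
Let $\V$ and $\W$ be deterministic matrices with $p$ and $T\pb$ rows respectively. Then
\begin{itemize}
\item[(i)] $\Ex\|\V'\E\W\|_F^2\lesssim T^{-1}\|\V\|_F^2\|\W\|_F^2$ and $\Ex\|\B'\W\|_F^2\lesssim T^{-1}b\|\W\|_F^2$;
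\item[(ii)] $\Ex\|\{\E\E'-\Ex(\E\E')\}\V\|_F^2\lesssim T^{-1}d\|\V\|_F^2$ and $\Ex\|\{\E'\E-\Ex(\E'\E)\}\W\|_F^2\lesssim T^{-1}d\|\W\|_F^2$;
\item[(iii)] $\Ex(\B'\B)=b\I_r$ and $\B'\B/b\xrightarrow{p}\I_r$.
\end{itemize}
\end{lemma}

\pf{Lemma~\ref{lem: moments}}
Let $\bm\xi$ list the entries of $\cE_1,\dots,\cE_T$, or those of $\cF_1,\dots,\cF_T$, in any order. Then $\bm\xi=\bm\Psi\bm\eta$, where $\bm\eta$ is the sequence of independent innovations. We have $\|\bm\Psi\|\lesssim1$, because a filter in time has norm at most the sum of its absolute coefficients, and the two maps across positions in (E1) have bounded norms. For deterministic $\mathbf a$ and $\M$, and with $\bm\Omega=\bm\Psi'\M\bm\Psi$, it follows that
\begin{equation}\label{eq: forms}
\begin{split}
\Ex(\mathbf a'\bm\xi)^2&=\|\bm\Psi'\mathbf a\|^2\lesssim\|\mathbf a\|^2,\\
\Var(\bm\xi'\M\bm\xi)&=\sum_i\Omega_{ii}^2\Var(\eta_i^2)+\sum_{i<l}(\Omega_{il}+\Omega_{li})^2\lesssim\|\bm\Omega\|_F^2\lesssim\|\M\|_F^2 .
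\end{split}
\end{equation}
The infinite sums cause no difficulty, since the filters converge in $L^4$.

Take $\bm\xi=\sqrt T\,\vc(\E)$ and unit vectors $\mathbf x,\mathbf x_1\in\mathbb R^p$, $\mathbf z,\mathbf z_1\in\mathbb R^{T\pb}$. The choices $\mathbf a=\mathbf z\otimes\mathbf x$, $\M=\I_{T\pb}\otimes\mathbf x_1\mathbf x'$ and $\M=\mathbf z_1\mathbf z'\otimes\I_p$ give
\[
\Ex(\mathbf x'\E\mathbf z)^2\lesssim1/T,\qquad
\Var(\mathbf x_1'\E\E'\mathbf x)\lesssim\pb/T,\qquad
\Var(\mathbf z_1'\E'\E\mathbf z)\lesssim p/T^2 .
\]
Summing over the columns of $\V$ and $\W$, and over coordinate vectors $\mathbf x_1$ and $\mathbf z_1$, proves (ii) and the first half of (i).

Now let $\bm\xi$ list the factors. Each entry of $\B'\mathbf z$ is a linear form in $\bm\xi$ with $\|\mathbf a\|^2\le b/T$, which completes (i). The entries of $\cF_t$ are uncorrelated with unit variance, so $\Ex(\B'\B)=b\I_r$. Each entry of $\B'\B$ is a quadratic form with $\|\M\|_F^2=\|\A_{-k}'\A_{-k}\|_F^2/T\le b^2/T$, which gives (iii). $\square$

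\begin{lemma}\label{lem: mode}
Let $S\subseteq[p]$ be non-empty with $\|\A_S\|_F^2\lesssim|S|$. Let $t\in[T]$, and let $\X$ be deterministic with $\pb$ rows. Then
\begin{itemize}
\item[(a)] $\|(\I-\bP)\U\|^2=o_P\{g_w/(ng_s)\}$;
\item[(b)] $\|\U_S\|_F^2=O_P(|S|/w)$ and $\|(\A-\U\U'\A)_S\|_F^2=o_P(|S|/n)$;
\item[(c)] $\|\U'\E_{t,(k)}\X\|_F^2=o_P(\min\{g_w/n,\ g_s/\pb\})\,\|\X\|_F^2$.
\end{itemize}
\end{lemma}

\pf{Lemma~\ref{lem: mode}}
Put $\rho^2=(sd/T+\pb^2)/\omega^2$. Since $\pb\le d/w$, (R2) gives
\begin{equation}\label{eq: rho}
\rho^2=o\{g_w/(ng_s)\},\qquad\text{and hence}\qquad \rho^2=o\{w/(ns)\}.
\end{equation}
Write $\Y\Y'=\A\B'\B\A'+\R$. By (E1) and (E2), $\Ex(\E\E')=\bLambda+\bGamma$. Here $\bLambda$ comes from $\bSigma_\epsilon\circ\beps_t$ and is diagonal with $\|\bLambda\|\lesssim\pb$, while $\bGamma$ is positive semi-definite with trace $\Ex\|\cG_t\|_F^2\lesssim1$. Define the symmetric matrix
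\[
\N=\R-\bLambda=\A\B'\E'+\E\B\A'+\{\E\E'-\Ex(\E\E')\}+\bGamma .
\]
Apply Lemma~\ref{lem: moments}, conditioning on $\B$ in the first two terms. As $sb\le pb\lesssim d$, we get for deterministic $\V$
\[
\Ex\|\N\V\|_F^2\lesssim\frac{sb}T\|\V\|_F^2+\frac{pb}T\|\A'\V\|_F^2+\frac dT\|\V\|_F^2+\|\V\|_F^2
\lesssim\Big(1+\frac dT\Big)\|\V\|_F^2+\frac dT\|\A'\V\|_F^2 .
\]
Take $\V$ to be $\I_p$, then $\bP$, then the columns of $\I_p$ indexed by $S$. This yields
\begin{align}
\|\R\|^2&=O_P(\pb^2+p+pd/T)=o_P(\omega^2),\label{eq: R}\\
\|\R\bP\|^2&=O_P(\pb^2+sd/T)=O_P(\rho^2\omega^2),\label{eq: RP}\\
\|\N_S\|_F^2&=O_P\{|S|(1+d/T)\}=o_P\{|S|\omega^2/(ns)\}.\label{eq: NS}
\end{align}
The last step of \eqref{eq: R} is (R1). That of \eqref{eq: NS} holds because $s(1+d/T)/\omega^2\le d/g_w^2+\rho^2=o(1/n)$.

Let $\D$ be the diagonal matrix of the $r$ leading eigenvalues of $\Y\Y'$, and let $\lambda$ be the least of them. Weyl's inequality gives $\lambda\ge\lambda_r(\A'\A)\lambda_r(\B'\B)-\|\R\|$. By Lemma~\ref{lem: moments}(iii) and \eqref{eq: R}, we may therefore work on an event of probability tending to one on which $\lambda\gtrsim wb\asymp\omega$ and $\|\R\|\le\lambda/2$. The equation $\U=\Y\Y'\U\D^{-1}$ reads
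\begin{equation}\label{eq: eigen}
\U=\A\bH+\bDelta,\qquad \bH=\B'\B\A'\U\D^{-1},\qquad \bDelta=\R\U\D^{-1}.
\end{equation}
Since $\|\bDelta\|\le1/2$, the singular values of $\A\bH$ lie in $[1/2,3/2]$. So $\bH$ is invertible, with $\|\bH\|\lesssim w^{-1/2}$ and $\|\bH^{-1}\|\lesssim s^{1/2}$.

\smallskip
\emph{Part (a).} By \eqref{eq: eigen} and $\A=\bP\A$,
\[
\lambda\|\bDelta\|\le\|\R\U\|\le\tfrac32\|\R\bP\|+\tfrac12\lambda\|\bDelta\| .
\]
Thus $\|\bDelta\|=O_P(\rho)$ by \eqref{eq: RP}. As $(\I-\bP)\U=(\I-\bP)\bDelta$, part (a) follows from \eqref{eq: rho}.

\smallskip
\emph{Part (b).} The matrix $\bLambda$ is diagonal and so does not mix rows. Hence, by \eqref{eq: NS} and $\pb/\omega\le\rho$,
\begin{equation}\label{eq: DeltaS}
\|\bDelta_S\|_F\le\lambda^{-1}\big(\|\bLambda\|\|\U_S\|_F+\|\N_S\|_F\big)
=O(\rho)\|\U_S\|_F+o_P\big(\sqrt{|S|/(ns)}\big).
\end{equation}
Insert this in $\|\U_S\|_F\le\|\A_S\|_F\|\bH\|+\|\bDelta_S\|_F$. As $\rho\to0$, the first claim follows. Next, \eqref{eq: eigen} gives $(\I-\U\U')\A=-(\I-\U\U')\bDelta\bH^{-1}$, so that
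\[
\|(\A-\U\U'\A)_S\|_F\lesssim\sqrt s\,\big(\|\bDelta_S\|_F+\|\U_S\|_F\|\bDelta\|\big)
=O_P\big(\rho\sqrt{|S|s/w}\big)+o_P\big(\sqrt{|S|/n}\big).
\]
The second claim now follows from \eqref{eq: rho}.

\smallskip
\emph{Part (c).} Here $\U$ depends on $\cE_t$, and we remove it by using the eigenvector equation once more. Assume $\|\X\|_F=1$. Let $\W$ have $\sqrt T\,\X$ as its $t$-th block of $\pb$ rows and zeros elsewhere, so that $\E_{t,(k)}\X=\E\W$ and $\|\W\|_F^2=T$. Put $\M=\Ex(\E'\E)\W$. Since $\U'=\D^{-1}\U'\Y\Y'$ and $\|\D^{-1}\U'\Y\|=\lambda^{-1/2}$,
\[
\|\U'\E\W\|_F\le\lambda^{-1/2}\|\Y'\E\W-\M\|_F+\lambda^{-1}\|\Y\M\|_F .
\]
Both norms on the right are covered by Lemma~\ref{lem: moments}. For the first,
\[
\Ex\|\Y'\E\W-\M\|_F^2=\Ex\big\|\B\A'\E\W+\{\E'\E-\Ex(\E'\E)\}\W\big\|_F^2\lesssim bs+d\lesssim d .
\]
For the second, part (i) with $\V=\I_p$ shows that $\|\Ex(\E'\E)\|\lesssim p/T$, so $\|\M\|_F^2\lesssim p^2/T$. As $\M$ is deterministic, part (i) also gives $\Ex\|\Y\M\|_F^2\lesssim(g_s+p)\|\M\|_F^2/T$. Therefore
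\[
\|\U'\E\W\|_F^2=O_P\Big(\frac d\omega+\frac{pd}{T\omega^2}\cdot\frac{g_s+p}{T\pb}\Big)
=O_P\Big(\frac d\omega\Big)+o_P\Big(\frac{g_s+p}{T\pb}\Big),
\]
by (R1). It remains to compare the two terms with $g_w/n$ and with $g_s/\pb$. By (R2), and using $\omega^2\le g_ss\pb$,
\[
\frac d\omega\le\frac d{g_w}=o\Big(\frac{g_w}n\Big),\qquad
\frac{g_s+p}{T\pb}\le\frac{2p}T\le\frac{2g_ssd}{T\omega^2}=o\Big(\frac{g_w}n\Big).
\]
By (R1), and using $\omega^2\le g_sd$,
\[
\frac d\omega\le\frac{g_s}{\pb}\cdot\frac{\pb d}{\omega^2}=o\Big(\frac{g_s}{\pb}\Big),\qquad
\frac{g_s+p}{T\pb}\le\frac{g_s}{\pb}\Big(\frac1T+\frac{pd}{T\omega^2}\Big)=o\Big(\frac{g_s}{\pb}\Big).
\]
This proves (c). $\square$

\subsection{Proof of theorems}

\pf{Theorem~\ref{thm: main}}
We first show that, in the model \eqref{eq: generic}, the error of the fit on the fibre $J=J_1\times\dots\times J_L$ satisfies
\begin{equation}\label{eq: fibre}
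\|\vc(\check\cC_t-\cC_t)_J\|=o_P(1).
\end{equation}
By \eqref{eq: vec} and \eqref{eq: fit},
\[
\vc(\check\cC_t-\cC_t)=\big(\otimes_k\U_k\U_k'\A_k-\otimes_k\A_k\big)\vc(\cF_t)+(\otimes_k\U_k)\,\vc\big(\U_1'\E_{t,(1)}\U_{-1}\big).
\]
Selecting the rows $J$ of a Kronecker product amounts to selecting the rows $J_k$ of its $k$-th factor. By \eqref{eq: tele}, (N1) and Lemma~\ref{lem: mode}(b), the first term has norm $o_P(\sqrt{|J|/n})\|\cF_t\|_F=o_P(1)$ on $J$.

In the second term, $\|(\otimes_k\U_k)_J\|_F=O_P(\sqrt{n/g_w})$ by Lemma~\ref{lem: mode}(b). Also, \eqref{eq: tele} gives $\|(\I-\bP_{-1})\U_{-1}\|\le\sum_{k\ge2}\|(\I-\bP_k)\U_k\|$. Apply Lemma~\ref{lem: mode}(a) to this sum, and Lemma~\ref{lem: mode}(c) with $\X=\bP_{-1}$ and with $\X=\I$. Since $\|\bP_{-1}\|_F^2\lesssim1$ and $\|\I\|_F^2=\pb_1$, we obtain
\begin{align*}
\|\U_1'\E_{t,(1)}\U_{-1}\|_F
&\le\|\U_1'\E_{t,(1)}\bP_{-1}\|_F+\|\U_1'\E_{t,(1)}\|_F\,\|(\I-\bP_{-1})\U_{-1}\|\\
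&=o_P\big(\sqrt{g_w/n}\big)+o_P(\sqrt{g_s})\,o_P\big(\sqrt{g_w/(ng_s)}\big)=o_P\big(\sqrt{g_w/n}\big).
\end{align*}
The second term is therefore $o_P(1)$ on $J$ as well, which proves \eqref{eq: fibre}. This applies to the reshaped fit under either hypothesis, and to the fit with index $m_0$ under $H_0$.

In each of these cases, the residual on the fibre is $\mathbf u+\mathbf g+\bm\zeta$, where $u_i=\sigma_i\epsilon_{t,i}$, $\mathbf g=\vc(\cG_t)_J$ and $\|\bm\zeta\|=o_P(1)$. We have $\Ex\|\mathbf u\|^2\lesssim n$ and $\Ex\|\mathbf g\|^2\lesssim1$. By independence, $\Ex(\mathbf u'\mathbf g)^2\lesssim\Ex\|\mathbf g\|^2\lesssim1$. Expanding the square, and using the Cauchy--Schwarz inequality for the terms in $\bm\zeta$, gives
\[
\|\mathbf u+\mathbf g+\bm\zeta\|^2=\|\mathbf u\|^2+O_P(1)+o_P(\sqrt n)=\mu_j+\tau_jZ_{j,t}+o_P(\sqrt n).
\]
By (N2), this proves the claims on $x_{j,t}$ and $y_{m_0,j,t}$.

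Finally, the variables $\epsilon_{t,i}^2-1$ are i.i.d.\ and centred, with a fixed law of finite variance. Their weights $\sigma_i^2/\tau_j$ in $Z_{j,t}$ are uniformly $O(n^{-1/2})$, and $\Var(Z_{j,t})=1$. Lindeberg's condition thus holds, and $Z_{j,t}\xrightarrow{\mathcal D}\mathcal N(0,1)$. Distinct fibres involve disjoint entries of $\beps_t$, which gives the independence. $\square$

\pf{Theorem~\ref{thm: size}}
Let $\widetilde Z_t$ and $\widehat Z_t$ be the standardised versions of $x_{j,t}$ and $y_{m_0,j,t}$ in Theorem~\ref{thm: main}, and let $\Phi$ be the standard normal distribution function. That theorem holds along every sequence of times, so $\max_t\Ex\min\{1,|\widehat Z_t-Z_{j,t}|\}\to0$, and likewise for $\widetilde Z_t$.

Let $Q=\lfloor\sqrt T\rfloor$ and $Z_t^\circ=\Ex(Z_{j,t}\mid\cX_{\epsilon,t},\dots,\cX_{\epsilon,t-Q})$. By independence across positions and martingale convergence in $L^2$,
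\[
\Ex(Z_{j,t}-Z_t^\circ)^2=\frac{\Ex\{\epsilon_{t,1}^2-\Ex(\epsilon_{t,1}^2\mid\cX_{\epsilon,t},\dots,\cX_{\epsilon,t-Q})\}^2}{\Var(\epsilon_{t,1}^2)}\to0 .
\]
The sequence $\{Z_t^\circ\}$ is stationary and $Q$-dependent. For a bounded Lipschitz function $\phi$, the average $T^{-1}\sum_t\phi(Z_t^\circ)$ therefore has variance $O(Q/T)$ and mean tending to $\int\phi\,d\Phi$. Replacing $Z_t^\circ$ by $\widetilde Z_t$ or $\widehat Z_t$ changes this average by $o(1)$ in $L^1$.

Hence the empirical distribution functions of $\{\widetilde Z_t\}$ and $\{\widehat Z_t\}$ converge to $\Phi$ in probability, and do so uniformly because $\Phi$ is continuous. The same increasing affine map standardises $x_{j,t}$ and $y_{m_0,j,t}$. The image of $\widehat q_{x,j}(\alpha)$ under this map converges in probability to $\Phi^{-1}(1-\alpha)$, and so $\widehat\alpha_{m_0,j}\xrightarrow{p}\alpha$. $\square$

\end{document}
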